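# Quasiperiodic gSQG patches from a single Newton iteration

Claude

*Autonomous unpublished manuscript*

## Preface

Gómez-Serrano, Ionescu and Park [14] proved that, for each $\alpha\in(1,2)$, the generalized SQG equation has linearly stable quasiperiodic patch solutions near the disk, for a set of amplitudes of asymptotically full measure. This paper gives a short proof of their theorem under their hypotheses. One Newton iteration produces both the solution and the reduction of its linearized operator. The proof needs no action-angle variables, no Egorov regularization and no tame estimates. Apart from one classical Gamma-function integral, it is self-contained.

## 1. Introduction

The generalized surface quasi-geostrophic (gSQG) equation is

$$\partial_t\vartheta+\mathbf u\cdot\nabla\vartheta=0,\qquad \mathbf u=-\nabla^\perp(-\Delta)^{-1+\alpha/2}\vartheta .$$

We fix $\alpha\in(1,2)$ and take $\vartheta$ to be the indicator function of the region $D_f$ bounded by $z(x)=\sqrt{1+f(x)}\,e^{\mathrm ix}$, where $f$ has zero average. After a constant rescaling of time, the boundary moves by

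$$\partial_tf=\partial_x\Psi(f),\qquad \Psi(f)(x)=\int_{D_f}|z(x)-q|^{-\alpha}\,dq. \tag{1.1}$$

At the disk $f=0$, the mode $e^{\mathrm ijx}$ oscillates with frequency

$$W(j)=\frac j2\big(\Lambda(1)-\Lambda(j)\big),\qquad \Lambda(j)=\int_{\mathbb T}(2-2\cos y)^{-\alpha/2}(1-\cos jy)\,dy. \tag{1.2}$$

### 1.1. Overview of related works

**Quasiperiodic patches.** Such solutions were constructed near Kirchhoff ellipses for the Euler equation in [7], and near the disk for a Cantor set of exponents $\alpha<1/2$ in [15]. The theorem of [14] holds for every fixed $\alpha\in(1,2)$ and uses the amplitudes as parameters. We know of no other proof of it.

The proof in [14] follows [3, 5, 8]. It passes to a weak Birkhoff normal form and action-angle variables, and then runs a Nash–Moser iteration. At every step the linearized operator is regularized by Egorov's method and diagonalized by a second, inner iteration.

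**Ideas taken from earlier work.**

- The changes of space and time in Section 3 go back to [2].
- The finite normalization in Section 4 is a version of the linear Birkhoff normal form of [3, 14].
- Quasiperiodic traveling waves are used in [6, 12].
- Correcting a torus together with its Floquet form is Moser's scheme [18].
- Reading off the Jordan block from the tangent vectors of the torus is the idea of [16].
- Iterations on strips that shrink to the real torus are classical [19].

**Related schemes.** The closest are the analytic iterations of [10, 13, 20], which keep the changes of variables made at earlier steps. They still treat the unbounded terms by separate regularizing transformations, as does [17]. Classes of operators that retain high-frequency information through a KAM step appear in [4, 11]. A paradifferential alternative to Nash–Moser is developed in [1] for other equations.

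What is added here is the operator class of Section 2.4, combined with slowly shrinking strips. Together they allow the remaining unbounded terms to be removed by the KAM step itself.

### 1.2. Main result

Fix $\mathtt M\in\mathbb N$ and multiples $0<j_1<\dots<j_\nu$ of $\mathtt M$. Set

$$\mathbf j=(j_1,\dots,j_\nu),\quad S=\{\pm j_1,\dots,\pm j_\nu\},\quad S^\perp=\mathtt M\mathbb Z\setminus(S\cup\{0\}),\quad \bar\omega_i=W(j_i).$$

Let $\psi_{a,a'}$ and $\psi_{a,a',a''}$ be the Taylor coefficients of $\Psi$ at $0$. Thus $\Psi''(0)[e^{\mathrm iax},e^{\mathrm ia'x}]=\psi_{a,a'}e^{\mathrm i(a+a')x}$, and similarly for $\Psi'''(0)$. Define $\lambda(0)=0$ and, for $j\ne0$,

$$\lambda_i(j)=j\,j_i\Big(\psi_{j_i,-j_i,j}+\sum_{a=\pm j_i,\ a\neq-j}\frac{(j+a)\,\psi_{a,j}\,\psi_{-a,j+a}}{W(a)+W(j)-W(j+a)}\Big). \tag{1.3}$$

The denominators are nonzero by Lemma 2.1. The twist matrix is $\mathsf A_{ki}=(1-\tfrac12\delta_{ki})\lambda_i(j_k)$. We assume the following.

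- **(A1)** No three elements of $S$, repetitions allowed, add up to zero. If $a_1,\dots,a_4\in S$ and $a_5=-(a_1+\dots+a_4)\ne0$, then $\sum_{i=1}^5 W(a_i)\neq0$.
- **(A2)** $\mathsf A$ is invertible.
- **(A3)** For some $c>0$, the function $\widetilde W(j)=W(j)-\lambda(j)\cdot\mathsf A^{-1}\bar\omega$ satisfies
$$|\widetilde W(a)-\widetilde W(a')|\ge c\,|a-a'|\,(|a|+|a'|)^{\alpha-1}\qquad\text{for }a,a'\in S^\perp\cup\{0\}.$$

**Theorem 1.1.** *Assume (A1)–(A3). For all small $\epsilon>0$ there is a compact, nowhere dense set $\mathcal O_\epsilon\subset[1,2]^\nu$, with $|\mathcal O_\epsilon|\to1$ as $\epsilon\to0$, such that for each $\zeta\in\mathcal O_\epsilon$ the vector $\omega=\bar\omega+\epsilon^2\mathsf A\zeta$ is Diophantine and the following hold.*

1. *Equation (1.1) has a solution $f(t,x)=u(\omega t+\mathbf jx)$ of zero average in $x$, where $u\in C^\infty(\mathbb T^\nu)$ is real and even, and*
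$$u(\varphi)=2\epsilon\sum_{i=1}^\nu\sqrt{j_i\zeta_i}\,\cos\varphi_i+O(\epsilon^2)\quad\text{in every }C^s.$$
*In particular, $f$ is reversible and $2\pi/\mathtt M$-periodic in $x$.*

2. *The solution is linearly stable under $2\pi/\mathtt M$-periodic perturbations. Precisely, let $s\ge2$, and let $h_0\in H^s(\mathbb T)$ be real, $2\pi/\mathtt M$-periodic and of zero average. The equation $\partial_th=\partial_x\Psi'(f)h$ has a unique solution $h\in C(\mathbb R;H^s)$ with $h(0)=h_0$, and for some $\mathbf c\in\mathbb R^\nu$,*
$$|\mathbf c|+\sup_{t\in\mathbb R}\big\|h(t)-t\,\mathbf c\cdot\partial_\varphi u(\omega t+\mathbf j\,\cdot)\big\|_{H^s}\le C_s\|h_0\|_{H^s}.$$

**Remark 1.2.** The hypotheses of [14, Theorem 6.5] imply ours. In the notation of that work,

$$\psi_{a,a'}=\tfrac3\pi H_{3,a,a',-a-a'},\qquad \psi_{a,a',a''}=\tfrac{12}\pi H_{4,a,a',a'',-a-a'-a''}.$$

Hence $\mathsf A=\frac6\pi\mathbb A$ and $\lambda(j)=j\vec D(j)$. Conditions S.1 and S.2 there give (A1), and H1 is (A2). Since $\widetilde W$ is odd, H2 gives (A3) for all but finitely many pairs. The matrix in H3 is a rank-one perturbation of $\mathbb A$, with determinant

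$$\det\mathbb A\cdot\frac{\widetilde W(a)-\widetilde W(a')}{W(a)-W(a')},$$

so H3 gives (A3) for the remaining pairs. The existence of sites satisfying these hypotheses is a separate result [14, Appendix B], which we neither use nor reprove.

**Remark 1.3.** In [14] the theorem is stated in an action-angle chart that respects both symmetries. Our torus $\varphi\mapsto u(\varphi+\mathbf j\,\cdot)$ lies in that chart, and its preimage is the required embedding. Stability is proved there by bounding the components transversal to the torus, the angle being read on $\mathbb T^\nu$. Item 2 is the coordinate-free form of that statement. The term linear in $t$ is tangent to the torus, and it is present because the frequency varies with the amplitude.

### 1.3. Strategy of the proof and structure of the paper

The proof rests on three observations.

1. In the arclength variable, with a suitable time, the linearized operator is a multiple of $W$ plus a perturbation of order one. The gaps of $W$ grow like $|j|^{\alpha-1}$, so the generators of a KAM step have order $2-\alpha<1$. We use a class of holomorphic symbols that is closed under this step.

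2. Because the order is below one, the exponential of a generator costs only $\exp(C\delta^{-1/(\alpha-1)})$ for a loss $\delta$ in the width of analyticity. Quadratic convergence absorbs this cost if the strips shrink geometrically with ratio close to one. All transformations from earlier steps can therefore be reused.

3. The tangential modes can stay inside the linearized operator. They form a nilpotent block whose nonzero corner is, to leading order, a rescaling of $\mathsf A$. This block is inverted directly.

Section 2 sets up the operator class. Section 3 computes the linearized operator, and Section 4 provides the first approximation. Section 5 contains the iteration and the measure estimate. Section 6 proves the theorem.

## 2. Preliminaries and notations

### 2.1. Basic notations

We write

$$\mu=2-\alpha,\quad \mathsf q(y)=2-2\cos y,\quad\langle\xi\rangle=1+|\xi|,\quad \mathsf D=-\mathrm i\partial_x,\quad\partial_\omega=\omega\cdot\partial_\varphi,\quad\mathsf D_\omega=-\mathrm i\partial_\omega .$$

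We also put $\mathsf D_i=-\mathrm i\partial_{\varphi_i}$. For $l\in\mathbb Z^\nu$, let $|l|=\sum|l_i|$ and $k_l=\mathbf j\cdot l$. For sites in $S$, let $\mathbf e(\pm j_i)=\pm e_i$. Constants $C,c>0$ depend only on $\alpha,\mathtt M,S$. The symbol $o(1)$ refers to $\epsilon\to0$, uniformly in all other variables.

All objects depend on $\zeta$ in a compact subset of $[1,2]^\nu$, and $\omega=\bar\omega+\epsilon^2\mathsf A\zeta$. **Unless called pointwise, upper bounds refer to the supremum plus the Lipschitz constant in $\zeta$.** Multilinear estimates and Cauchy's inequalities hold in this norm. The norm of $1/\phi$ is at most that of $\phi$ divided by $\inf|\phi|^2$.

We fix

$$\theta_n=\epsilon^{(3/2)^n/2},\quad L_n=\log\frac1{\theta_n},\quad K_n=L_n^2,\quad J_n=e^{\sqrt{L_n}},\quad \sigma_t=(2/3)^{(\alpha-1)(t+1)/4}. \tag{2.1}$$

At step $n$, the notation $A\preceq B$ means $A\le J_n^CB$, with $C$ independent of $n$ and $\epsilon$. For small $\epsilon$, the following facts are immediate.

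- $K_n$, $\sigma_n^{-1}$ and $J_{n+1}$ are all $\preceq1$, and $e^{-c\sigma_nK_n}\le\theta_n$.
- Every fixed power of $K_n/\sigma_n$ is $o(J_{n+1}/J_n)$ and $o(J_{n+1}^{\alpha-1})$.
- $A\preceq\theta_n$ implies $A\le\theta_{n+1}^{1/2}$, and $A\preceq\theta_n^2$ implies $A\le\theta_{n+1}$.

### 2.2. The dispersion relation

We use the classical evaluation (see [9, Lemma 2.6])

$$\Lambda(j)=c_\alpha\big(\gamma(|j|)-\gamma(0)\big),\qquad \gamma(\xi)=\frac{\Gamma(\xi+\alpha/2)}{\Gamma(\xi+1-\alpha/2)},\qquad c_\alpha>0.$$

We also need

$$\Upsilon(j):=\int_{\mathbb T}\mathsf q(y)^{\mu/2}e^{\mathrm ijy}\,dy=\Lambda(j+1)-2\Lambda(j)+\Lambda(j-1).$$

These formulas extend $W$ and $\Upsilon$ holomorphically to $|\operatorname{Re}\xi|>1$, as an odd and an even function respectively.

**Lemma 2.1.**

1. *For $\operatorname{Re}\xi\ge\max(2,|\operatorname{Im}\xi|)$, we have $W'(\xi)=-\frac{\alpha c_\alpha}2\xi^{\alpha-1}+O(1)$ and $\Upsilon(\xi)=O(|\xi|^{\alpha-3})$.*
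2. *Suppose that $n\in\{3,4\}$ nonzero integers satisfy $\sum a_i=0$ and $\sum W(a_i)=0$. Then $n=4$, and the $a_i$ form two opposite pairs.*

*Proof.* Stirling's formula gives $\gamma(\xi)=\xi^{\alpha-1}(1+O(|\xi|^{-1}))$ for $\operatorname{Re}\xi\ge1/2$. Item 1 follows by Cauchy's inequality.

The recurrence for $\Gamma$ shows that the second difference of $j\gamma(j)$ at $j\ge1$ equals

$$\alpha(\alpha-1)\,\frac{j\gamma(j)}{j^2-\mu^2/4}>0 .$$

So $W$ is strictly concave on $\{0,1,2,\dots\}$, with $W(0)=0$. It is therefore strictly subadditive on positive integers, which excludes the cases where one $a_i$ has a sign different from all the others. In the remaining case, $a+b=a'+b'$ and $W(a)+W(b)=W(a')+W(b')$ with all four numbers positive. Strict concavity forces $\{a,b\}=\{a',b'\}$. ∎

### 2.3. Function spaces and norms

For $h=\sum h_{l,j}e^{\mathrm i(l\cdot\varphi+jx)}$, with $j\in\mathtt M\mathbb Z$, and for $0<\sigma\le1$, we set

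$$\|h\|_\sigma=\sum|h_{l,j}|\,e^{\sigma(|l|+|j-k_l|)}.$$

A *traveling wave* is a function $u(\varphi+\mathbf jx)$, which we identify with $u$. Its norm is $\sum|u_l|e^{\sigma|l|}$. Its $x$-average $\langle u\rangle_x$ consists of the harmonics with $k_l=0$, and $\langle u\rangle=u_0$ is its total average. We call $u$ *even* or *odd* if its coefficients are real and $u_{-l}=u_l$ or $u_{-l}=-u_l$, respectively. An odd wave is thus purely imaginary.

### 2.4. Linear operators

We consider operators on functions of zero $x$-average that have the form

$$R=\sum_l e^{\mathrm il\cdot(\varphi+\mathbf jx)}\,r_l(\mathsf D).$$

The *entry* $r_l(j)$ is real and takes the mode $j\in\mathtt M\mathbb Z$ to the mode $j'=j+k_l$. It is set to zero if $j=0$ or $j'=0$. These operators preserve traveling waves. We write $W$ also for $W(\mathsf D)$.

Let $\mathfrak g_\pm$ be the set of operators satisfying

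$$r_{-l}(-j)=\mp r_l(j),\qquad j'\,r_{-l}(j')=\pm j\,r_l(j).$$

The first condition expresses reversibility. The second says that $\mathsf D^{-1}R$ is symmetric for $\mathfrak g_+$ and antisymmetric for $\mathfrak g_-$. A commutator with $\mathsf D_\omega$, or with an element of $\mathfrak g_+$, exchanges $\mathfrak g_+$ and $\mathfrak g_-$. Elements of $\mathfrak g_+$ reverse parity, and elements of $\mathfrak g_-$ preserve it.

**Definition 2.2.** For $J\ge4j_\nu$, let

$$\Sigma(J,\sigma)=\{\xi\in\mathbb C:\ |\operatorname{Im}\xi|<\sigma(|\operatorname{Re}\xi|-J)\}.$$

A *block of weight $w\in\mathbb N$* in the class $(\sigma,J)$ is an operator with $r_l=0$ for $|l|>w$, together with extensions of its symbols $r_l$ to $\mathtt M\mathbb Z\cup\Sigma(Jw,\sigma)$ that are holomorphic on the two sectors. Given orders $m_l$, its *size* is

$$e^{\sigma w}\sum_l\sup_\xi\langle\xi\rangle^{-m_l}|r_l(\xi)|.$$

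- For a generator $X$, the norm $|X|_{\sigma,J}$ is the infimum of the total size over all representations of $X$ as a series of blocks in $\mathfrak g_-$, with $m_l=\mu$.
- For a remainder $R$, the norm $\|R\|_{\sigma,J}$ is the infimum of $|\mathfrak m|$ plus the total size over all representations of $R$ as $\mathfrak mW$ plus a series of blocks in $\mathfrak g_+$. Here $\mathfrak m$ is a scalar, $m_l=\mu$ if $l\ne0$ and $k_l=0$, and $m_l=1$ otherwise.

Neither norm increases when $\sigma$ decreases or $J$ increases.

**Lemma 2.3.** *Let $m,t\in[0,1]$. Suppose that $r$ is holomorphic on $\Sigma(Jw',\sigma)$ with $|r|\le\langle\xi\rangle^m$, and that $k$ is real with $|k|\le Jw$. If $\xi\in\Sigma(J(w+w'),\sigma-\delta)$ and $|\xi|\ge4J(w+w')$, then*

$$|r(\xi+k)-r(\xi)|\le C(|k|/\delta)^t\,|\xi|^{m-t}.$$

*Proof.* The discs of radius $\delta|\xi|/5$ centered on the segment $[\xi,\xi+k]$ lie in $\Sigma(Jw',\sigma)$. Cauchy's inequality gives the case $t=1$. The case $t=0$ is trivial, and the other cases follow by taking geometric means. ∎

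The next proposition contains all the operator calculus that we need. Put

$$\mathcal E(\delta)=\exp\big(C\delta^{-1/(\alpha-1)}\big),\qquad \operatorname{ad}R=[R,X].$$

**Proposition 2.4.** *Let $0<\delta<\sigma\le\sigma'-\delta'$, with $\delta'>0$ and $\sigma'\le1$. Suppose that $\chi:=C_0J\delta'^{-2}|X|_{\sigma',J}\le1$, where $C_0$ is a large constant.*

1. *We have $\|Rh\|_{\sigma-\delta}\le C\delta^{-2}\|R\|_{\sigma,J}\|h\|_\sigma$ and $\|(e^{\pm X}-1)h\|_{\sigma-\delta}\le\chi\mathcal E(\delta)\|h\|_\sigma$.*

2. *We have $\|[\mathsf D_\omega,X]\|_{\sigma,J}\le\chi$ and, for $p_0\ge1$,*
$$\sum_{p\ge p_0}\frac1{p!}\|\operatorname{ad}^pR\|_{\sigma-\delta,J}\le\chi^{p_0}\mathcal E(\delta)\|R\|_{\sigma,J}.$$
*The identity $e^{-X}Re^X=\sum_{p\ge0}\operatorname{ad}^pR/p!$ holds on analytic functions, also for $R=\mathsf D_\omega$.*

3. *Let $s\ge0$ and $\eta_s=C_s\sigma'^{-s-2}|X|_{\sigma',J}$. For each $\zeta$ and each real $\varphi$,*
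$$\|e^{\pm X(\varphi)}\|_{H^s\to H^s}\le e^{\eta_s},\qquad\|e^{\pm X(\varphi)}-1\|_{H^{s+1}\to H^s}\le\eta_se^{\eta_s}.$$

*Proof.* We use the elementary bound

$$\sum_{p\ge1}\frac{(p/\delta)^{\mu p+1}}{p!}\le\mathcal E(\delta). \tag{2.2}$$

It follows from $p^p\le e^pp!$ and $\sum y^p/(p!)^{1-\mu}\le C\exp(Cy^{1/(1-\mu)})$, since $1-\mu=\alpha-1$.

*Item 1.* A block of weight $w$ leaves $j-k_l$ unchanged and increases $|l|$ by at most $w$. Also, $\langle j\rangle\le C(1+|l|+|j-k_l|)$. This gives the bound for $R$, and it gives $\|Xh\|_{\sigma-\delta}\le\chi\delta^{-\mu}\|h\|_\sigma$. Apply the latter $p$ times with margin $\delta/p$, and use (2.2).

*Item 2.* Consider one term of a block of $X$, with weight $w$, harmonic $l$ and symbol $a$, normalized by $|a|\le\langle\xi\rangle^\mu$.

Its commutator with $\mathsf D_\omega$ has symbol $(\omega\cdot l)a$. Its commutator with $W$ has symbol $(W(\xi+k_l)-W(\xi))a(\xi)$. The latter is $O(w^2\langle\xi\rangle)$ by Lemma 2.1, and it vanishes when $k_l=0$. Hence $[\mathsf D_\omega,X]$ and $[W,X]$ are series of blocks whose total size as remainders is at most $\chi$.

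Next consider a term of a block of $R$, with weight $w'$, harmonic $l'$ and symbol $r$, normalized by $|r|\le\langle\xi\rangle^m$, where $m\in\{\mu,1\}$. The commutator of the two terms has harmonic $l+l'$ and symbol

$$r(\xi+k_l)a(\xi)-a(\xi+k_{l'})r(\xi)=\big(r(\xi+k_l)-r(\xi)\big)a(\xi)-\big(a(\xi+k_{l'})-a(\xi)\big)r(\xi).$$

We assign it the weight $w+w'$ and estimate it on $\mathtt M\mathbb Z\cup\Sigma(J(w+w'),\sigma-\delta)$. For $|\xi|\le4J(w+w')$, both products on the left are at most $C(J(w+w'))^m\langle\xi\rangle^\mu$, because $m\ge\mu$. For larger $\xi$, we apply Lemma 2.3 with $t=m$ to both differences on the right. In all cases the symbol is bounded by

$$CJ\big((w/\delta)^m+(w'/\delta')^m\big)\langle\xi\rangle^\mu .$$

Now $e^{(\sigma-\delta)(w+w')}\le e^{\sigma'w+\sigma w'}e^{-\delta'w-\delta w'}$. So $\operatorname{ad}$ takes terms of order $m$ to terms of order $\mu$, and multiplies their size by at most $\chi\delta^{-m}$. The commutator of two blocks lies in $\mathfrak g_+$.

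In a $p$-fold commutator with margins $\delta/p$, the case $m=1$ occurs at most once. Therefore

$$\|\operatorname{ad}^pR\|_{\sigma-\delta,J}\le\chi^p(p/\delta)^{\mu p+1}\|R\|_{\sigma,J},$$

and (2.2) applies. The Lie formula is a rearrangement of the double series for $e^{-X}Re^Xh$, which converges absolutely by the proof of item 1.

*Item 3.* Let $a_l$ be the symbols of $X$, and use the norm $\|h\|_{H^s}^2=\sum|j|^{2s}|h_j|^2$. The second symmetry of $\mathfrak g_-$ gives

$$2\operatorname{Re}\langle X(\varphi)h,h\rangle_{H^s}=\sum_{l,j}\big(j'|j'|^{2s}-j|j|^{2s}\big)\frac{a_l(j)}{j'}\,e^{\mathrm il\cdot\varphi}h_j\overline{h_{j'}}.$$

The coefficient is at most $C_s\langle k_l\rangle^{s+2}|j|^s|j'|^s\sup_j\langle j\rangle^{-\mu}|a_l(j)|$. Hence the sum is at most $\eta_s\|h\|_{H^s}^2$ in absolute value. Gronwall's inequality for $t\mapsto e^{tX}h$, with $h$ analytic, gives the first bound, which extends by density. The second follows from $\|X(\varphi)\|_{H^{s+1}\to H^s}\le\eta_s$. ∎

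## 3. Linearized operator

Writing $u=\epsilon v$, we look for a zero of

$$\mathcal F(v)=\mathsf D_\omega v-\epsilon^{-1}\mathsf D\Psi(\epsilon v).$$

This map takes even traveling waves to odd ones of zero $x$-average. Its derivative is the restriction to traveling waves of

$$\mathcal L(v)=\mathsf D_\omega-\mathsf D\Psi'(\epsilon v).$$

We restrict $\zeta$ to

$$\mathcal O_0=\{\zeta\in[1,2]^\nu:\ |\omega\cdot l|\ge\epsilon^2J_0^{-1}|l|^{-\nu}\ \text{ for all }l\ne0\}.$$

Put $v_*=2\sum\sqrt{j_i\zeta_i}\cos\varphi_i$, and fix a large integer $s_1=s_1(\nu)$. An even traveling wave $v$ of zero $x$-average is *$\sigma$-admissible* if

$$\|\langle\partial_\varphi\rangle^{s_1}(v-v_*)\|_\sigma\le\epsilon^{1/2}.$$

**Proposition 3.1.** *Fix $\kappa\in(0,1)$, and let $\epsilon$ be small, independently of $\sigma$. Each $\sigma$-admissible $v$ determines an operator $P(v)$ and real-valued traveling waves $\beta,p_1,p_2$, with $p_1,p_2$ independent of $x$, such that*

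$$\mathcal L(v)\,\mathcal C=\rho\,\mathcal C\,(\mathsf D_\omega-P(v)), \tag{3.1}$$

*where $\rho=1+\partial_\omega p_1$ and*

$$(\mathcal Cg)(\varphi,x)=(1+\beta_x)\,g(\varphi+\omega p_1,\ x+\beta+p_2).$$

*Moreover, with constants depending on $\kappa$:*

1. *The waves $\mathrm i\beta,\mathrm ip_1,\mathrm ip_2$ are odd and are $o(1)$ in $C^2$. On traveling waves, $\mathcal C^{\pm1}$ and $\rho^{\pm1}$ preserve parity and zero $x$-average, and have norm at most $C\sigma^{-C}$ from $\|\cdot\|_\sigma$ to $\|\cdot\|_{\kappa\sigma}$.*

2. *We have $\|P(v)\|_{\kappa\sigma,J_0}<\infty$. If $v+h$ is also $\sigma$-admissible, then*
$$\|P(v+h)-P(v)\|_{\kappa\sigma,J_0}\le(J_0/\sigma)^C\epsilon\|h\|_\sigma,$$
$$\|\mathcal F(v+h)-\mathcal F(v)-\mathcal L(v)h\|_{\kappa\sigma}\le C\sigma^{-C}\epsilon\|h\|_\sigma^2 .$$

The proof occupies the rest of this section.

### 3.1. Computing the conjugation

Let $z$ be the curve associated with $f=u(\varphi+\mathbf j\,\cdot)$, and write $\Psi'=\Psi'(f)$. In polar coordinates,

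$$\Psi(f)(x)=\frac12\int_{\mathbb T}\int_{-1}^{f(x')}\big|z(x)-\sqrt{1+r}\,e^{\mathrm ix'}\big|^{-\alpha}\,dr\,dx'.$$

A variation $h$ that vanishes at $x$ does not move $z(x)$. The corresponding difference quotients are dominated by $C|x-x'|^{1-\alpha}$, so

$$(\Psi'h)(x)=\frac12\int_{\mathbb T}\frac{h(x+y)}{|z(x+y)-z(x)|^\alpha}\,dy\qquad\text{if }h(x)=0. \tag{3.2}$$

In particular, $\Psi'(0)=V_0-\frac12\Lambda(\mathsf D)$ for a constant $V_0$. Translating the disk shows that $\Psi'(0)\cos x=0$. Hence $V_0=\Lambda(1)/2$, which gives (1.2).

We introduce arclength by

$$\ell=\langle|z_x|\rangle_x,\qquad\beta=\partial_x^{-1}(|z_x|/\ell-1),\qquad\tilde y=y+\beta(x+y)-\beta(x).$$

The quotient $|z(x+y)-z(x)|^2/(\ell^2\mathsf q(\tilde y))$ is symmetric in the two points $x$ and $x+y$, and it equals $1$ when they coincide. It therefore differs from $1$ only at second order in $y$. So there is a smooth symmetric function $b$ with

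$$|z(x+y)-z(x)|^{-\alpha}=\ell^{-\alpha}\mathsf q(\tilde y)^{-\alpha/2}\big(1+\mathsf q(\tilde y)\,b\big). \tag{3.3}$$

We define

$$V=\Psi'[1+\beta_x]-\partial_\omega\beta-\frac{\ell^{-\alpha}}2\int_{\mathbb T}\mathsf q(\tilde y)^{\mu/2}b\,d\tilde y,\qquad\bar V=\langle(1+\beta_x)V\rangle_x,$$

$$\mathfrak m=\langle\ell^{-\alpha}\rangle,\qquad\rho=\ell^{-\alpha}/\mathfrak m,\qquad\mathfrak v=\langle\bar V\rangle,\qquad G=(\rho-1,\ \bar V-\mathfrak v\rho).$$

For the moment, let $p_1,p_2$ be any small real traveling waves independent of $x$. Write $g^\sharp=g(\varphi+\omega p_1,x+\beta+p_2)$. On traveling waves, $g^\sharp=g\circ\Theta$, where

$$\Theta(\varphi)=\varphi+\omega p_1+\mathbf j(\beta+p_2).$$

We regard $b$ as a function of $(\varphi+\mathbf jx,y)$ and put $\hat\Theta(\varphi,y)=(\Theta(\varphi),\tilde y)$. The new coefficients are

$$V_\circ=\frac{V-\bar V}\rho\circ\Theta^{-1},\qquad b_\circ=\frac{\mathfrak m}2\,b\circ\hat\Theta^{-1}.$$

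By the choice of $\bar V$, the function $V_\circ$ has zero $x$-average. We set

$$\mathcal Kg=\int_{\mathbb T}\mathsf q(y)^{\mu/2}b_\circ(\varphi+\mathbf jx,y)\,g(x+y)\,dy,$$

$$P=\mathfrak mW+(\mathfrak v-\mathfrak mV_0)\mathsf D+\mathsf DV_\circ+\mathsf D\mathcal K. \tag{3.4}$$

At a given point $x$, split

$$\mathcal Cg=(1+\beta_x)\big(g^\sharp-g^\sharp(x)\big)+g^\sharp(x)(1+\beta_x).$$

Apply (3.2) and (3.3) to the first term, and change variables from $y$ to $\tilde y$. This gives

$$\Psi'\mathcal Cg=\rho\Big(-\frac{\mathfrak m}2\Lambda(\mathsf D)g+\mathcal Kg\Big)^\sharp+(V+\partial_\omega\beta)\,g^\sharp .$$

The chain rule gives $\partial_x(g^\sharp)=\mathcal C\partial_xg$ and

$$\partial_\omega\mathcal Cg=(1+\partial_\omega p_1)\,\mathcal C\partial_\omega g+\partial_x\big((\partial_\omega\beta+\partial_\omega p_2)g^\sharp\big).$$

Combining these identities,

$$\mathcal L\,\mathcal C=(1+\partial_\omega p_1)\,\mathcal C\mathsf D_\omega-\rho\,\mathcal CP-(\bar V-\mathfrak v\rho-\partial_\omega p_2)\,\mathcal C\mathsf D. \tag{3.5}$$

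The function $G$ is independent of $x$ and has zero total average. We choose $(p_1,p_2)=\partial_\omega^{-1}G$, and (3.5) becomes (3.1). The assertions about parity follow from the reflection symmetry of these formulas.

### 3.2. Analysis of the coefficients

Consider the tubes

$$\mathbb T_\sigma=\{\varphi:\ \max_i|\operatorname{Im}\varphi_i|<\sigma\},\qquad\mathbb U_\sigma=\{(\varphi,y):\ \varphi,\ \varphi+\mathbf jy\in\mathbb T_\sigma\}.$$

Passing between $\|\cdot\|_\sigma$ and the supremum on $\mathbb T_\sigma$ costs a fixed number of derivatives, uniformly in $\sigma$. After shrinking $\sigma$ by a fixed factor, each derivative costs a factor $C/\sigma$.

Put $\mathsf r=\sqrt{1+u}$ and $\mathsf r^+=\mathsf r(\varphi+\mathbf jy)$. Then

$$F:=\frac{|z(x+y)-z(x)|^2}{\mathsf q(y)}=\mathsf r\mathsf r^++\frac{(\mathsf r^+-\mathsf r)^2}{\mathsf q(y)},$$

and the divergence theorem gives

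$$\Psi=\frac1\mu\int_{\mathbb T}\mathsf q^{\mu/2}F^{-\alpha/2}\;\frac{(\mathsf r^+)^2-\mathsf r\mathsf r^+\cos y-\mathsf r\,\mathsf r_x^+\sin y}{\mathsf q(y)}\,dy.$$

Both numerators vanish to second order at $y=0$. Since $\mathbb U_\sigma$ is convex, Taylor's formula shows that dividing such a function by $\mathsf q$ costs two derivatives, uniformly in $\sigma$. The same applies to the quotients that define $b$ in (3.3), and $\mathsf q(\tilde y)/\mathsf q(y)$ is close to $1$.

Consequently $\Psi,\beta,\rho,\mathfrak m,\mathfrak v,V,\bar V,b,G$ are holomorphic functions of $u$, and affine functions of $\omega$, in the following sense. They are defined and bounded on a ball in the $C^{s+C}(\mathbb T_\sigma)$ norm and take values in $C^s(\mathbb T_\sigma)$ or $C^s(\mathbb U_\sigma)$. The radius and the bounds are independent of $\sigma$. This gives the estimate for $\mathcal F$ in item 2.

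The quantities $\beta$, $b$, $V-\bar V$, $\rho-1$, $\mathfrak m-1$ and $\mathfrak v-V_0$ vanish at $u=0$. They are therefore $O(\epsilon)$, and they change by $O(\epsilon h)$ when $v$ is replaced by $v+h$.

The map $G$ vanishes at $u=0$, commutes with translations in $\varphi$, and contains only harmonics with $k_l=0$ and $l\ne0$. Its linear part thus vanishes on functions of zero $x$-average. Its quadratic part vanishes at $v_*$, because $k_l\neq0$ for $0<|l|\le2$. Hence $G(\epsilon v)=O(\epsilon^{5/2})$, and $G$ changes by $O(\epsilon^2h)$.

On $\mathcal O_0$, the operator $\partial_\omega^{-1}$ has norm at most $C\epsilon^{-2}J_0^2$, with a loss of $2\nu+1$ derivatives. So, if $s_1$ is large,

$$(p_1,p_2)=O(J_0^2\epsilon^{1/2})=o(1)\quad\text{in }C^2(\mathbb T_\sigma),$$

and $(p_1,p_2)$ changes by $O(J_0^2h)$. All these bounds on changes hold with a fixed loss of derivatives.

### 3.3. Analysis of the transformation

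The maps $\Theta-\mathrm{id}$ and $\hat\Theta-\mathrm{id}$ are real at real points, and their derivatives on the tubes are $o(1)$. Their imaginary parts are therefore $o(\sigma)$. By the contraction principle, $\Theta^{\pm1}$ and $\hat\Theta^{\pm1}$ send the tube of width $\kappa\sigma$ into the tube of width $\sqrt\kappa\,\sigma$. The same is true of convex combinations of such maps.

The function $a\circ\Theta^{\pm1}$ is linear in $a$. By Cauchy's inequality, its first two derivatives with respect to $\Theta$ are bounded by $C\sigma^{-C}\sup|a|$. It follows that, Lipschitz constants included,

$$\|a'\circ\Theta'^{\pm1}-a\circ\Theta^{\pm1}\|\le C\sigma^{-C}\big(\|a'-a\|+\|a\|\,\|\Theta'-\Theta\|\big). \tag{3.6}$$

The norm on the left is taken on the smaller tube. The same estimate holds for $\hat\Theta$.

Since $\kappa$ is arbitrary, this proves item 1. It also shows that $V_\circ$ and $b_\circ$ are $O(\sigma^{-C}\epsilon)$, and that they change by at most $(J_0/\sigma)^C\epsilon\|h\|_\sigma$.

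### 3.4. Analysis of the operator $P$

It remains to bound the norm of (3.4) linearly in terms of its coefficients.

The term $(\mathfrak v-\mathfrak mV_0)\mathsf D$ is a block of weight one with $l=0$. The symbols of $\mathsf DV_\circ$ are $(\xi+k_l)(V_\circ)_l$. They have order one and occur only for $k_l\ne0$. We group them into blocks by the value of $|l|$.

Write $b_\circ=\sum b_{l,m}e^{\mathrm i(l\cdot\varphi+my)}$. The symbols of $\mathsf D\mathcal K$ are sums of the terms

$$(\xi+k_l)\,b_{l,m}\,\Upsilon(\xi+m). \tag{3.7}$$

The coefficients are real and satisfy $b_{l,m}=b_{-l,-m}=b_{l,k_l-m}$. The last identity expresses the symmetry in the two points. We give (3.7) the least integer weight $w$ with

$$w\ge\max\{1,\ |l|,\ |m|/j_\nu,\ |k_l-m|/j_\nu\}.$$

This weight is invariant under both symmetries, so the terms of a given weight form a block in $\mathfrak g_+$.

Shifting contours separately in $\varphi$ and in $y$ gives

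$$|b_{l,m}|\le e^{-\sigma(w-1)}\sup_{\mathbb U_\sigma}|b_\circ|.$$

By Lemma 2.1, $(\xi+k_l)\Upsilon(\xi+m)=O(w)$ on $\mathtt M\mathbb Z\cup\Sigma(4j_\nu w,1)$. Summing over $(l,m)$, we obtain

$$\|\mathsf D\mathcal K\|_{\kappa\sigma,4j_\nu}\le C\sigma^{-C}\sup_{\mathbb U_\sigma}|b_\circ|.$$

This completes the proof of Proposition 3.1. ∎

## 4. Approximate solution and linear Birkhoff normal form

Let $\Pi$ be the projection of traveling waves onto the harmonics $|l|=1$. Let $E_+$ and $E_-$ be the spaces of even and of odd waves in its range. Each has dimension $\nu$.

An entry $(l,j)$ is *tangential* if $j,j'\in S$ and $l=\mathbf e(j')-\mathbf e(j)$. It is *resonant* if it is tangential or if $l=0$.

Suppose that $B\in\mathfrak g_+$ has only tangential entries. It is then determined by its restriction to $E_+\oplus E_-$, which is a matrix $(B_{j',j})_{j,j'\in S}$. Products of such operators correspond to products of matrices. We can split $B=B^++B^-$, where

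$$B^\pm_{j',j}=\tfrac12(B_{j',j}\pm B_{j',-j}).$$

Both parts lie in $\mathfrak g_+$, and $B^\pm$ vanishes on $E_\mp$. Since $B^+$ maps $E_+$ into $E_-$, we have $(B^+)^2=0$.

**Definition 4.1.** A *normal form* is an operator $N=d(\mathsf D)+B$, where $d$ is real and odd, $d(j)=\omega\cdot\mathbf e(j)$ for $j\in S$, and $B=B^+$ is as above.

Even without the condition $B=B^+$, the operator $\mathsf D_\omega-d(\mathsf D)$ commutes with $B$. On traveling waves,

$$\Pi(\mathsf D_\omega-N)=(\mathsf D_\omega-N)\Pi=-B\Pi. \tag{4.1}$$

To measure frequencies, let $[d]_{\sigma,J}$ be the infimum of $|\mathfrak m|+\sup\langle\xi\rangle^{-1}|\tilde d(\xi)|$ over all decompositions $d=\mathfrak mW+\tilde d$. Here $\tilde d$ is defined on $\mathtt M\mathbb Z\cup\Sigma(J,\sigma)$ and is holomorphic on the sectors.

**Proposition 4.2.** *There are a $1$-admissible trigonometric polynomial $v_0=v_*+O(\epsilon)$, a generator $X_0$, and a normal form $N_0=d_0(\mathsf D)+\epsilon^2B_*$ such that, on $\mathcal O_0$,*

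$$e^{-X_0}(\mathsf D_\omega-P(v_0))e^{X_0}=\mathsf D_\omega-N_0-R_0,$$

$$\|\mathcal F(v_0)\|_{\sigma_0}\le C\epsilon^4,\quad|X_0|_{\sigma_{-1/2},J_0}\le C\epsilon,\quad\|R_0\|_{\sigma_0,J_0}\le J_0^C\epsilon^3,\quad[d_0-W]_{\sigma_0,J_0}\le C\epsilon^2 .$$

*Moreover, $d_0(j)=W(j)+\epsilon^2\lambda(j)\cdot\zeta$ for $j\in S^\perp$. The map $B_*:E_+\to E_-$ is independent of $\epsilon$, and it and its inverse are bounded.*

Call a power series in $\epsilon$ *graded* if the coefficient of $\epsilon^n$ contains only harmonics with $|l|\le n$ and $|l|\equiv n\pmod 2$. An analytic map of $(u,\omega)$ that commutes with translations in $\varphi$ preserves this property, because its multilinear terms add harmonics. We put $\mathcal L_0=\mathsf D_{\bar\omega}-W$ and $\varsigma_{\pm j_i}=\sqrt{j_i\zeta_i}$.

### 4.1. Choice of $v_0$

We seek a graded even wave $\epsilon v_0=\epsilon v_*+\epsilon^2u_2+\epsilon^3u_3+\epsilon^4u_4$ of zero $x$-average, with $\epsilon\mathcal F(v_0)=O(\epsilon^5)$. At order $\epsilon^n$, the wave $\mathcal L_0u_n$ must equal a known odd wave of zero $x$-average.

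The operator $\mathcal L_0$ multiplies the harmonic $l$ by $\bar\omega\cdot l-W(k_l)$. By Lemma 2.1 and (A1), this number is nonzero when $k_l\neq0$ and $2\le|l|\le4$. The only possible obstruction is therefore at $n=3$ and $|l|=1$.

For $a,a'\in S$ with $a+a'\ne0$, the coefficient of $u_2$ at $\mathbf e(a)+\mathbf e(a')$ is

$$\big(1-\tfrac12\delta_{aa'}\big)\frac{(a+a')\,\psi_{a,a'}\,\varsigma_a\varsigma_{a'}}{W(a)+W(a')-W(a+a')}.$$

Inserting this, the obstruction at $l=e_k$ equals

$$\varsigma_{j_k}\Big(\sum_i\big(1-\tfrac12\delta_{ki}\big)\lambda_i(j_k)\zeta_i-(\mathsf A\zeta)_k\Big).$$

It vanishes by the definition of $\mathsf A$. We take $\Pi u_3=0$, and $v_0$ is determined.

### 4.2. Choice of $X_0$

By (A1), there is no harmonic with $k_l=0$ and $0<|l|\le3$. Since $G(\epsilon v_0)$ is graded, it is $O(\epsilon^4)$. Hence $(p_1,p_2)=O(J_0^2\epsilon^2)$.

Let $\tilde{\mathcal C}$ and $\tilde P$ be the operators of Section 3.1 with $p_1=p_2=0$. By (3.6),

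$$P(v_0)=\tilde P+O(J_0^2\epsilon^3).$$

The series $\tilde P=W+\epsilon Q_1+\epsilon^2Q_2+O(\epsilon^3)$ is graded. The Taylor coefficients of $V_\circ$ and $b_\circ$ are trigonometric polynomials. So $Q_1$ and $Q_2$ consist of finitely many blocks, together with a multiple of $W$ in the case of $Q_2$.

A commutator with $\mathcal L_0$ multiplies the entry $(l,j)$ by $\bar\omega\cdot l-W(j')+W(j)$. Let $|l|\in\{1,2\}$. By Lemma 2.1, this factor vanishes only on tangential entries. It is at least $c\langle\xi\rangle^{\alpha-1}$ in modulus on all other entries, and on $\Sigma(J_*,1)$ for a large constant $J_*$. Division by it takes symbols of order one to symbols of order $\mu$.

We can therefore solve, in a class with $J=J_*$,

$$[\mathcal L_0,Y_1]=Q_1,\qquad[\mathcal L_0,Y_2]=Q_2+\tfrac12[Q_1,Y_1]-Z,$$

where $Z$ is the resonant part of $Q_2+\frac12[Q_1,Y_1]$. Put $X_0=\epsilon Y_1+\epsilon^2Y_2$. Proposition 2.4 gives

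$$e^{-X_0}(\mathsf D_\omega-\tilde P)e^{X_0}=\mathsf D_\omega-W-\epsilon^2Z+O(\epsilon^3).$$

We write $W+\epsilon^2Z=d_0(\mathsf D)+\epsilon^2B_*$, with $d_0=\omega\cdot\mathbf e$ on $S$ and $B_*$ tangential. All the stated estimates follow. It remains to identify $d_0$ and $B_*$.

### 4.3. Identification of the normal form

Put $T=\tilde{\mathcal C}e^{X_0}=1+\epsilon T_1+\epsilon^2T_2+\cdots$, a graded series. By (3.5) and $G=O(\epsilon^4)$, we have, as power series acting on trigonometric polynomials,

$$\mathcal L(v_0)\,T=T(\mathsf D_\omega-N_0)+O(\epsilon^3). \tag{4.2}$$

Expand $\mathsf D\Psi'(\epsilon v_0)=W+\epsilon P_1+\epsilon^2P_2+\cdots$. The first two orders of (4.2) are

$$[\mathcal L_0,T_1]=P_1,\qquad Z=P_2+P_1T_1-[\mathcal L_0,T_2].$$

The entry $(\mathbf e(a),j)$ of $P_1$ is $(j+a)\psi_{a,j}\varsigma_a$. The entry $(0,j)$ of $P_2$ is $\frac j2\sum_{a\in S}\psi_{a,-a,j}\varsigma_a^2$. The last commutator has no entries with $l=0$. By (1.3), the entry $(0,j)$ of $Z$ is therefore $\lambda(j)\cdot\zeta$ for $j\in S^\perp$.

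Next, differentiate $\mathcal F(v_0)=O(\epsilon^4)$ in $\varphi_i$ and in $\zeta_i$. This gives

$$\mathcal L(v_0)\mathsf D_iv_0=O(\epsilon^4),\qquad\mathcal L(v_0)\partial_{\zeta_i}v_0=-\epsilon^2\sum_k\mathsf A_{ki}\mathsf D_kv_0+O(\epsilon^4).$$

Apply $\Pi T^{-1}$, use (4.1) and (4.2), and compare the coefficients of $\epsilon^2$:

$$B_*\mathsf D_iv_*=0,\qquad B_*\partial_{\zeta_i}v_*=\sum_k\mathsf A_{ki}\mathsf D_kv_* .$$

The waves $\mathsf D_iv_*$ form a basis of $E_-$, and the waves $\partial_{\zeta_i}v_*$ form a basis of $E_+$. Hence $B_*=B_*^+$, and $B_*:E_+\to E_-$ is invertible by (A2). This proves Proposition 4.2. ∎

## 5. Newton iteration

Starting from Proposition 4.2, we construct waves $v_n$, generators $X_n$ and normal forms $N_n=d_n(\mathsf D)+B_n$ on compact sets $\mathcal O_n$. We put

$$\Phi_n=e^{X_0}e^{X_1}\cdots e^{X_n}.$$

The set $\mathcal O_{n+1}$ consists of those $\zeta\in\mathcal O_n$ for which

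$$|\omega\cdot l-d_n(a')+d_n(a)|\ge\epsilon^2J_{n+1}^{-2} \tag{5.1}$$

whenever

$$0<|l|\le K_n+2,\qquad a,a'\in S^\perp\cup\{0\},\qquad a'-a=k_l,\qquad|a|\le J_{n+1}.$$

When $k_l=0$, this inequality already holds on $\mathcal O_0$.

**Proposition 5.1.** *For small $\epsilon$ and all $n\ge0$, the following hold on $\mathcal O_n$.*

1. *The wave $v_n$ is $\sigma_n$-admissible, and $\|\mathcal F(v_n)\|_{\sigma_n}\le\epsilon^3\theta_n$.*

2. *We have $\Phi_n^{-1}(\mathsf D_\omega-P(v_n))\Phi_n=\mathsf D_\omega-N_n-R_n$, with*
$$\|R_n\|_{\sigma_n,J_n}\le\epsilon^2\theta_n,\qquad|X_n|_{\sigma_{n-1/2},J_n}\le\theta_n^{1/2}.$$

3. *If $n\ge1$, then*
$$\epsilon\|\langle\partial_\varphi\rangle^{s_1}(v_n-v_{n-1})\|_{\sigma_n}+[d_n-d_{n-1}]_{\sigma_n,J_n}+|B_n-B_{n-1}|\le\epsilon^2\theta_n^{1/2}.$$

The case $n=0$ is Proposition 4.2. We assume the statement up to step $n$. In particular,

$$[d_n-W]_{\sigma_n,J_n}\le C\epsilon^2,\qquad B_n=\epsilon^2(B_*+o(1)). \tag{5.2}$$

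### 5.1. The accumulated transformations

**Lemma 5.2.** *Suppose that $X_0,\dots,X_n$ satisfy the bound in Proposition 5.1(2). Let $n-\frac14\le t\le n+1$ and $t'=t+\frac1{100}$. Then*

$$\|\Phi_n^{\pm1}h\|_{\sigma_{t'}}\preceq\|h\|_{\sigma_t},\qquad\|\Phi_n^{-1}R\,\Phi_n\|_{\sigma_{t'},J_n}\preceq\|R\|_{\sigma_t,J_0}.$$

*For each $\zeta$ and each real $\varphi$, we also have*

$$\|\Phi_n^{\pm1}(\varphi)\|_{H^s\to H^s}\le C_s,\qquad\|\Phi_n^{\pm1}(\varphi)-1\|_{H^1\to L^2}=o(1).$$

*Proof.* We apply Proposition 2.4 to each $X_m$, $m\le n$, with

$$J=J_m,\qquad\sigma'=\sigma_{m-1/2},\qquad\delta'=\sigma_{m-1/2}-\sigma_{m-1/4},\qquad\delta=\frac{\sigma_t-\sigma_{t'}}{n+1}.$$

Then $\chi\le CJ_m\sigma_m^{-2}\theta_m^{1/2}\le1$. In $\Phi_n^{-1}R\Phi_n$, the conjugation by $e^{X_0}$ is performed first, then that by $e^{X_1}$, and so on. Thus $X_m$ acts on an operator that already belongs to the class with $J=J_m$.

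Since $\sigma_n^{-1/(\alpha-1)}=(3/2)^{(n+1)/4}$, the total factor is at most

$$(1+\mathcal E(\delta))^{n+1}\le\exp\big(C(n+1)^C(3/2)^{n/4}\big)\le\exp\big(C\sqrt{L_n}\big)=J_n^C .$$

The Sobolev bounds follow from Proposition 2.4(3), because $\sum_m\sigma_m^{-s-2}\theta_m^{1/2}=o(1)$ for each $s$. ∎

### 5.2. The homological equation

**Lemma 5.3.** *Let $n+\frac1{100}\le t\le n+\frac12$. The following hold on $\mathcal O_{n+1}$.*

1. *Let $g$ be an odd traveling wave of zero $x$-average with harmonics $|l|\le K_n$. There is an even traveling wave $\hat g$ of zero $x$-average with $(\mathsf D_\omega-N_n)\hat g=g$ and $\|\hat g\|_{\sigma_t}\preceq\epsilon^{-2}\|g\|_{\sigma_t}$.*

2. *Let $R$ be a series of blocks in $\mathfrak g_+$, of weights at most $K_n$ and without resonant entries, whose total size as a remainder in the class $(\sigma_t,J_n)$ is $\eta$. There is a generator $X$ with $[\mathsf D_\omega-N_n,X]=R$ and $|X|_{\sigma_t,J_{n+1}}\preceq\epsilon^{-2}\eta$.*

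*Proof.* By (5.2), each divisor in (5.1) is Lipschitz with constant $\preceq\epsilon^2$. Its reciprocal therefore has norm $\preceq\epsilon^{-2}$.

*Item 1.* On the range of $\Pi$, we use (4.1) and (5.2) and take $-B_n^{-1}\Pi g\in E_+$.

On the other harmonics, $\mathsf D_\omega-d_n(\mathsf D)$ is multiplication by $\Delta=\omega\cdot l-d_n(k_l)$. If $k_l\in S^\perp$, this is a divisor from (5.1) with $a=0$. If $k_l\in S$, it equals $\omega\cdot(l-\mathbf e(k_l))$, which is also covered by (5.1). Since $\Delta$ commutes with $B_n$ and $B_n^2=0$, the inverse of $\Delta-B_n$ is $\Delta^{-1}+B_n\Delta^{-2}$.

*Item 2.* Now let $\Delta$ denote the commutator with $\mathsf D_\omega-d_n(\mathsf D)$. It multiplies the symbol $r_l$ by

$$\Delta_l(\xi)=\omega\cdot l-d_n(\xi+k_l)+d_n(\xi).$$

We show that dividing $R$ by $\Delta$ gives symbols of order $\mu$, at a cost $\preceq\epsilon^{-2}$. There are three cases.

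- *$k_l=0$.* Then $l\ne0$ and $\Delta_l=\omega\cdot l$, while $r_l$ already has order $\mu$.

- *$k_l\neq0$ and $\xi\in\Sigma(J_{n+1},\sigma_t)$.* Write $d_n=\mathfrak mW+\tilde d$ as in (5.2). Lemma 2.3 gives $|\tilde d(\xi+k_l)-\tilde d(\xi)|\le C|k_l|/\sigma_n$. This quantity and $|\omega\cdot l|$ are both $o(J_{n+1}^{\alpha-1})$. By Lemma 2.1, $|\Delta_l(\xi)|$ is therefore comparable to $|k_l||\xi|^{\alpha-1}$, and its Lipschitz constant is at most a multiple of the same quantity. Hence $r_l/\Delta_l$ is holomorphic and has order $1-(\alpha-1)=\mu$.

- *$k_l\ne0$ and $\xi=j$ is an integer with $|j|\le J_{n+1}$.* If $j\in S$, replace $j$ by $0$ and $l$ by $l+\mathbf e(j)$. If $j'\in S$, replace $j'$ by $0$ and subtract $\mathbf e(j')$ from $l$. This does not change the value of the divisor. The new harmonic is nonzero, because the entry is not resonant. So (5.1) applies, and the factor $\langle j\rangle$ is $\preceq1$.

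Let $\mathcal BR=[B_n,R]$. This map commutes with $\Delta$, preserves the absence of resonant entries, and satisfies $\mathcal B^3=0$. Hence

$$X=\Delta^{-1}R+\mathcal B\Delta^{-2}R+\mathcal B^2\Delta^{-3}R$$

solves $(\Delta-\mathcal B)X=R$. Each term lies in $\mathfrak g_-$, since both $\Delta$ and $\mathcal B$ exchange $\mathfrak g_+$ and $\mathfrak g_-$.

The last two terms involve only entries with $j\in S$ or $j'\in S$, so that $|j|\le CK_n$. We extend their symbols by zero on the sectors. On these entries, $\mathcal B$ has norm $\preceq\epsilon^2$ and raises the weight by at most two. The bound for $X$ follows. ∎

### 5.3. Proof of Proposition 5.1

We work on $\mathcal O_{n+1}$. Each estimate below may replace a width $\sigma_t$ by $\sigma_{t+1/100}$, and we omit the widths from the notation. The construction up to and including $X_{n+1}$ needs fewer than fifty such replacements, so it ends at a width of at least $\sigma_{n+1/2}$. The conjugation by $e^{X_{n+1}}$ is estimated between $\sigma_{n+3/4}$ and $\sigma_{n+1}$. We write $\mathcal C_n,\rho_n$ for the objects of Proposition 3.1 associated with $v_n$.

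**Step 1: correction of the solution.** Put

$$g=\Phi_n^{-1}\mathcal C_n^{-1}\rho_n^{-1}\mathcal F(v_n).$$

This is an odd wave with $\|g\|\preceq\epsilon^3\theta_n$. Split it as $g=g_\le+g_>$, according to whether $|l|\le K_n$. Then $\|g_>\|\preceq\epsilon^3\theta_n^2$. Use Lemma 5.3(1) to solve $(\mathsf D_\omega-N_n)\hat g=-g_\le$, and set

$$h=\mathcal C_n\Phi_n\hat g,\qquad v_{n+1}=v_n+h.$$

The wave $h$ is even and has zero $x$-average. Both $\hat g$ and $\langle\partial_\varphi\rangle^{s_1}h$ have norm $\preceq\epsilon\theta_n$. Summing these increments shows that $v_{n+1}$ is admissible. By (3.1) and the induction hypothesis,

$$\mathcal F(v_n)+\mathcal L(v_n)h=\rho_n\mathcal C_n\Phi_n\,(g_>-R_n\hat g).$$

Together with Proposition 3.1(2), this gives

$$\|\mathcal F(v_{n+1})\|\preceq\epsilon^3\theta_n^2. \tag{5.3}$$

**Step 2: correction of the reduction.** We have

$$\Phi_n^{-1}(\mathsf D_\omega-P(v_{n+1}))\Phi_n=\mathsf D_\omega-N_n-\tilde R,$$

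$$\tilde R=R_n+\Phi_n^{-1}\big(P(v_{n+1})-P(v_n)\big)\Phi_n .$$

By Proposition 3.1(2) and Lemma 5.2, $\|\tilde R\|\preceq\epsilon^2\theta_n$ in the class with $J=J_n$. Choose a representation of $\tilde R$ that achieves this bound, and split

$$\tilde R=R^{\rm res}+R^{\rm nr}+R^>.$$

Here $R^>$ collects the blocks of weight greater than $K_n$, so that $\|R^>\|\preceq\epsilon^2\theta_n^2$. The term $R^{\rm res}$ contains the multiple of $W$ and the resonant entries of the other blocks. The term $R^{\rm nr}$ contains the remaining entries.

Lemma 5.3(2) provides $X_{n+1}$ with

$$[\mathsf D_\omega-N_n,X_{n+1}]=R^{\rm nr},\qquad|X_{n+1}|_{\sigma_{n+1/2},J_{n+1}}\preceq\theta_n .$$

The Lie formula, with $\operatorname{ad}=[\,\cdot\,,X_{n+1}]$, now gives

$$\Phi_{n+1}^{-1}(\mathsf D_\omega-P(v_{n+1}))\Phi_{n+1}=\mathsf D_\omega-(N_n+R^{\rm res})-R', \tag{5.4}$$

$$R'=R^>+\sum_{p\ge1}\frac{\operatorname{ad}^p\tilde R}{p!}-\sum_{p\ge1}\frac{\operatorname{ad}^pR^{\rm nr}}{(p+1)!}.$$

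Since $\mathcal E(c\sigma_n)\preceq1$, Proposition 2.4 yields $\|R'\|_{\sigma_{n+1},J_{n+1}}\preceq\epsilon^2\theta_n^2$.

Write $N_n+R^{\rm res}=d_{n+1}(\mathsf D)+B'$, where $d_{n+1}=d_n$ on $S$ and $B'$ is tangential. The blocks in $R^{\rm res}$ have weight at most $K_n$, and $J_nK_n\le J_{n+1}$. Therefore

$$[d_{n+1}-d_n]_{\sigma_{n+1},J_{n+1}}+|B'-B_n|\preceq\epsilon^2\theta_n .$$

**Step 3: the tangential block.** We claim that $|(B')^-|\preceq\epsilon^2\theta_n^2$. Consider the odd waves

$$g_i^{(n+1)}=\Phi_{n+1}^{-1}\mathcal C_{n+1}^{-1}\mathsf D_iv_{n+1},\qquad i=1,\dots,\nu .$$

Their norms are $\preceq1$. Translation invariance gives $\mathcal L(v_{n+1})\mathsf D_iv_{n+1}=\mathsf D_i\mathcal F(v_{n+1})$. By (3.1), (5.3) and (5.4),

$$\big\|(\mathsf D_\omega-d_{n+1}(\mathsf D)-B')\,g_i^{(n+1)}\big\|_{\sigma_{n+2}}\preceq\epsilon^2\theta_n^2. \tag{5.5}$$

Applying $\Pi$ and (4.1), we obtain $|B'\Pi g_i^{(n+1)}|\preceq\epsilon^2\theta_n^2$.

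By admissibility, Proposition 3.1(1) and the last bound of Lemma 5.2, we have, pointwise in $\zeta$,

$$\Pi g_i^{(n+1)}=\mathsf D_iv_*+o(1). \tag{5.6}$$

These waves therefore form a basis of $E_-$. The inverse of their matrix is bounded pointwise, and its Lipschitz constant is $\preceq1$. This proves the claim.

We set $B_{n+1}=(B')^+$ and $R_{n+1}=R'+(B')^-$. Since $B_n=B_n^+$, we have $|B_{n+1}-B_n|\preceq\epsilon^2\theta_n$. All the bounds at step $n+1$ now follow from the last fact listed after (2.1). ∎

### 5.4. Measure of the frequency set

**Proposition 5.4.** *We have $\big|\bigcap_n\mathcal O_n\big|\to1$ as $\epsilon\to0$.*

*Proof.* By (A2), the complement of $\mathcal O_0$ has measure at most $C\sum_{l\ne0}J_0^{-1}|l|^{-\nu-1}=o(1)$.

Fix one of the conditions (5.1), with $a\ne a'$, and put $\Xi=\widetilde W(a')-\widetilde W(a)$. For $j\in S^\perp\cup\{0\}$, Proposition 4.2 gives

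$$d_0(j)=\widetilde W(j)+\lambda(j)\cdot\mathsf A^{-1}\omega .$$

The divisor in (5.1) therefore has the form

$$\phi(\zeta)=\mathbf w\cdot\omega-\Xi-r(\zeta),\qquad r=(d_n-d_0)(a')-(d_n-d_0)(a),$$

where the vector $\mathbf w$ does not depend on $\zeta$.

Suppose that $|\tilde d|\le\langle\xi\rangle$ on $\mathtt M\mathbb Z\cup\Sigma(J_m,\sigma_m)$, with $\tilde d$ holomorphic on the sectors. Lemma 2.3 for large $j$, and the trivial bound for the other $j$, give $|\tilde d(j+\mathtt M)-\tilde d(j)|\le CJ_m/\sigma_m$. Hence Proposition 5.1(3) and (A3) imply, Lipschitz constant included,

$$|r|\le C\epsilon^2\sum_{m\ge1}\frac{J_m\theta_m^{1/2}}{\sigma_m}\;|a-a'|\,(|a|+|a'|)^{\alpha-1}=o(\epsilon^2)\,|\Xi|.$$

Also, $|\Xi|\ge c$ by (A3). If (5.1) fails at some point, then $|\mathbf w\cdot\omega|\ge|\Xi|/2$ there, and so $|\mathbf w|\ge c|\Xi|$. The affine part of $\phi$ then has gradient $\epsilon^2\mathsf A^T\mathbf w$, of length at least $c\epsilon^2|\Xi|$. This dominates the Lipschitz constant of $r$.

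On each line in the direction of this gradient, the points where (5.1) fails thus form a set of diameter at most $CJ_{n+1}^{-2}$. By Fubini's theorem, each condition removes measure at most $CJ_{n+1}^{-2}$.

There are at most $CK_n^\nu J_{n+1}$ conditions at step $n$, and $\sum_nK_n^\nu J_{n+1}^{-1}=o(1)$. ∎

## 6. Proof of Theorem 1.1

Let $\mathcal O_\epsilon=\bigcap_n\mathcal O_n$. This set is compact, and it avoids the dense union of the hyperplanes $\omega\cdot l=0$. Its measure tends to $1$ by Proposition 5.4. Fix $\zeta\in\mathcal O_\epsilon$.

**Existence.** By Proposition 5.1(3),

$$\sum_{n\ge1}\|v_n-v_{n-1}\|_{C^s}\le C_s\,\epsilon\sum_{n\ge1}\sigma_n^{-s}\theta_n^{1/2}\le C_s\epsilon .$$

So $v_n$ converges in $C^\infty$ to an even wave $v=v_*+O(\epsilon)$ of zero $x$-average, and $\mathcal F(v)=0$. The function $u=\epsilon v$ satisfies item 1.

**Reduction of the linearized equation.** The difference estimates in Sections 3.2 and 3.3 show that $\beta,p_1,p_2$ and the coefficients of $P(v_n)$ converge in $C^\infty$. Denote the limiting operators by $\mathcal C$ and $P$.

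By Proposition 2.4(3), the operators $\Phi_n^{\pm1}(\varphi)$ converge as maps $H^{s+1}\to H^s$, uniformly in $\varphi$. The limits $\Phi^{\pm1}(\varphi)$ are mutually inverse, strongly continuous in $\varphi$, and uniformly bounded on every $H^s$. The normal forms converge entrywise to a normal form $N=d(\mathsf D)+B$. Passing to the limit in Proposition 5.1(2), we obtain, on trigonometric polynomials,

$$(\mathsf D_\omega-P)\Phi=\Phi(\mathsf D_\omega-N). \tag{6.1}$$

Put $\tau=t+p_1(\omega t)$, and evaluate $\beta$ and $p_2$ at $\varphi=\omega t$. The computation in Section 3.1 shows that

$$h(t,x)=(1+\beta_x)\,g(\tau,\ x+\beta+p_2)$$

solves the linearized equation if and only if $\partial_\tau g=\mathrm iP(\omega\tau)g$. By (3.4), the symmetric part of $\mathrm iP$ is bounded on $L^2$. Solutions in $C(\mathbb R;H^s)$, $s\ge2$, are therefore unique. By (6.1) and density, they exist and are given by

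$$g(\tau)=\Phi(\omega\tau)\,\mathsf g(\tau),\qquad\partial_\tau\mathsf g=\mathrm iN(\omega\tau)\,\mathsf g .$$

The last equation can be solved explicitly. Each mode $j\in S^\perp$ is multiplied by $e^{\mathrm id(j)\tau}$, which has modulus one. The part of $\mathsf g(0)$ supported on $S$ can be written as $e(\mathbf jx)$, with $e$ in the range of $\Pi$. Since $B^2=0$, this part evolves into

$$(e+\mathrm i\tau Be)(\omega\tau+\mathbf jx). \tag{6.2}$$

The only unbounded term is thus $\mathrm i\tau Be$, where $Be$ lies in the complex span of $E_-$.

**The unbounded term is tangent to the torus.** The waves $g_i^{(n)}$ converge to $g_i=\Phi^{-1}\mathcal C^{-1}\mathsf D_iv$, and (5.5) gives $(\mathsf D_\omega-N)g_i=0$.

For fixed $l$ with $k_l\ne0$ and $|l|\neq1$, the divisor $\omega\cdot l-d(k_l)$ is nonzero. Indeed, for large $n$, its approximation at step $n$ has modulus at least $\epsilon^2J_{n+1}^{-2}$, while the error of that approximation is at most $C_l\epsilon^2\theta_{n+1}^{1/2}$. The inversion in Lemma 5.3(1) then gives $g_i=\Pi g_i$. By (5.6), the $g_i$ form a basis of $E_-$.

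We may therefore write $Be=\sum\mathbf c'_ig_i$, with $|\mathbf c'|\le C\epsilon^2\|h_0\|_{L^2}$. The coefficients are real when $h_0$ is real. Since $\mathcal C\Phi(\mathrm ig_i)=\partial_{\varphi_i}v$, the unbounded term in (6.2) corresponds, in the original variables, to

$$\tau\,\mathbf c'\cdot\partial_\varphi v(\omega t+\mathbf jx).$$

All the other terms are bounded in $H^s$ by $C_s\|h_0\|_{H^s}$, and $\tau-t$ is bounded. Item 2 follows with $\mathbf c=\mathbf c'/\epsilon$. ∎

## References

1. T. Alazard, C. Shao, *Paracomposition operators and paradifferential reducibility*, arXiv:2410.17211.
2. P. Baldi, M. Berti, R. Montalto, *KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation*, Math. Ann. 359 (2014).
3. P. Baldi, M. Berti, R. Montalto, *KAM for autonomous quasi-linear perturbations of KdV*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016).
4. M. Berti, L. Biasco, M. Procesi, *KAM theory for the Hamiltonian derivative wave equation*, Ann. Sci. Éc. Norm. Supér. 46 (2013).
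5. M. Berti, P. Bolle, *A Nash–Moser approach to KAM theory*, Fields Inst. Commun. 75 (2015).
6. M. Berti, L. Franzoi, A. Maspero, *Traveling quasi-periodic water waves with constant vorticity*, Arch. Ration. Mech. Anal. 240 (2021).
7. M. Berti, Z. Hassainia, N. Masmoudi, *Time quasi-periodic vortex patches of Euler equation in the plane*, Invent. Math. 233 (2023).
8. M. Berti, R. Montalto, *Quasi-periodic standing wave solutions of gravity-capillary water waves*, Mem. Amer. Math. Soc. 263 (2020).
9. A. Castro, D. Córdoba, J. Gómez-Serrano, *Existence and regularity of rotating global solutions for the generalized surface quasi-geostrophic equations*, Duke Math. J. 165 (2016).
10. L. Corsi, R. Montalto, M. Procesi, *Almost-periodic response solutions for a forced quasi-linear Airy equation*, arXiv:2006.00313.
11. L. H. Eliasson, S. B. Kuksin, *KAM for the nonlinear Schrödinger equation*, Ann. of Math. 172 (2010).
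12. R. Feola, F. Giuliani, *Quasi-periodic traveling waves on an infinitely deep perfect fluid under gravity*, Mem. Amer. Math. Soc. 295 (2024).
13. R. Feola, M. Procesi, *KAM for quasi-linear autonomous NLS*, arXiv:1705.07287.
14. J. Gómez-Serrano, A. D. Ionescu, J. Park, *Quasiperiodic solutions of the generalized SQG equation*, arXiv:2303.03992.
15. Z. Hassainia, T. Hmidi, N. Masmoudi, *KAM theory for active scalar equations*, arXiv:2110.08615.
16. R. de la Llave, A. González, À. Jorba, J. Villanueva, *KAM theory without action-angle variables*, Nonlinearity 18 (2005).
17. R. Montalto, M. Procesi, *Linear Schrödinger equation with an almost periodic potential*, arXiv:1910.12300.
18. J. Moser, *Convergent series expansions for quasi-periodic motions*, Math. Ann. 169 (1967).
19. E. Zehnder, *Generalized implicit function theorems with applications to some small divisor problems, I*, Comm. Pure Appl. Math. 28 (1975).
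20. J. Geng, G. Zhou, *Quasi-periodic traveling waves for the quasi-geostrophic equation on the β-plane*, arXiv:2612.16460.
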